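# A positive idempotent and Lusztig's positivity theorem for special representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all parts of the main theorem of Lusztig's paper *Special representations of Weyl groups: a positivity property*. The asymptotic algebra $A$ of a two-sided cell contains a symmetric idempotent $p$ with strictly positive coefficients. Lusztig's ideal is $ApA$, and his positive lines are spanned by the blocks of $p$. Beyond the standard properties of $A$, the proof uses only the diagonalisability of one real symmetric matrix. A separate argument, without case analysis, identifies the resulting module with the special representation.

## 1. Statements and previous work

### Setting

Let $(W,S)$ be a Weyl group, $\mathbf c$ a two-sided cell, and $L$ the set of left cells in $\mathbf c$. Let $A=\mathbf J_{\mathbf c}$ be the corresponding direct factor of the asymptotic Hecke algebra $\mathbf J$ over $\mathbb C$. It has a basis $(t_x)_{x\in\mathbf c}$ with
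$$t_xt_y=\sum_z\gamma_{x,y,z^{-1}}\,t_z .$$
For $i,j\in L$, call the set $i^{-1}$ *row $i$* and the set $j$ *column $j$*. Let $A_{ij}$ be the span of the $t_x$ with $x\in i^{-1}\cap j$. Put $e_i=t_{d_i}$, where $d_i$ is the distinguished involution in $i$.

We use the following standard facts [LH, Chapters 13–15 and §§18.3–18.4]. They are also the starting point of [L].

* **(F1)** We have $\gamma_{x,y,z}=\gamma_{z,x,y}\in\mathbb N$. The linear map $a\mapsto a^*$ given by $t_x^*=t_{x^{-1}}$ is an anti-automorphism.
* **(F2)** The $e_i$ are orthogonal idempotents with sum $1$, and $e_iAe_j=A_{ij}$. Every row meets every column.
* **(F3)** If $x$ is in column $j$ and $y$ is in row $j$, then $t_xt_y\ne0$.

Write $a=\sum a_xt_x$, and write $a\ge0$ if all $a_x\in\mathbb R_{\ge0}$. Say that $a$ is *positive on* $X\subset\mathbf c$ if $a_x>0$ for all $x\in X$. For a line $N\subset A_{ij}$, let $N^+$ be the set of its elements that are positive on $i^{-1}\cap j$. The line is *positive* if $N^+\neq\emptyset$.

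Here is the main theorem of [L]. Our $M_{ik}$ is Lusztig's $M_{\Gamma,\Gamma'}$ with $\Gamma=k$ and $\Gamma'=i$.

**Theorem A** ([L, Theorem 1.2]). *Let $i,j,k,l\in L$.*

*(a) There is a unique left ideal $M_k$ of $A$ such that $M_k=\bigoplus_i M_{ik}$ and each $M_{ik}:=M_k\cap A_{ik}$ is a positive line.*

*(b) Let $x\in i^{-1}\cap j$. Then $t_xM_{lk}=0$ for $l\ne j$, while $t_xM_{jk}=M_{ik}$ and $t_xM_{jk}^+=M_{ik}^+$.*

*(c) The $A$-module $M_k$ is simple, and its isomorphism class $M$ does not depend on $k$.*

*(d) $I=\bigoplus_kM_k$ is a simple two-sided ideal of $A$.*

*(e) $M_{ij}M_{lk}=0$ for $l\ne j$. Multiplication gives an isomorphism $M_{ij}\otimes M_{jk}\to M_{ik}$ and a surjection $M_{ij}^+\times M_{jk}^+\to M_{ik}^+$.*

*(f) The map $a\mapsto a^*$ carries $M_{ij}$ onto $M_{ji}$, and $M_{ij}^+$ onto $M_{ji}^+$.*

Lusztig's isomorphism $\psi:\mathbb C[W]\to\mathbf J$, recalled in §3, makes every simple $A$-module $E$ an irreducible representation of $W$. Let $V$ be the real reflection representation, and let $b_E$ be the least $n$ such that $E$ occurs in $S^nV\otimes\mathbb C$. The *special representation* attached to $\mathbf c$ is the simple $A$-module with the smallest $b_E$; see [L, 3.1]. The known value of this minimum is neither used nor reproved here.

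**Theorem B** (contains [L, Theorem 3.2]). *We have $b_M<b_E$ for every simple $A$-module $E\not\cong M$. Thus $M$ is the special representation. It occurs exactly once in $S^{b_M}V\otimes\mathbb C$.*

### Previous proofs

The simplest complete proof of Theorem A that I know is Lusztig's [L, §2]. It has three stages:

1. Perron's theorem, applied in each $A_{ik}$, gives the existence of $M_k$.
2. The orthogonality relations for characters of $\mathbf J$, its decomposition into simple ideals and a dimension count give uniqueness, independence of $k$, and (d).
3. A dual module and a complex conjugation formula for characters give (f).

Existence also follows from the Frobenius–Perron theory of based modules [EGNO, 3.4.4], as Etingof observed [L, 2.7], or from the description of $A$ by equivariant vector bundles ([BFO], [L, §4]). Kildetoft and Mazorchuk [KM] use the Perron–Frobenius theorem to attach a simple module to each left cell of a positively based algebra. They show that it depends only on the two-sided cell. The later paper [L25] constructs further positive modules in classical types.

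The identification with the special representation depends on type-by-type information in both [L, §3] and [KM, §6.3].

### What is new

The statements are known, and the contribution is the proofs.

* **Theorem A.** We construct the two-sided ideal first, as $ApA$. All six assertions then follow from one multiplication rule and the identity $p=p^*$. Stages 2 and 3 disappear: no characters, semisimplicity or dual modules are used. No Perron–Frobenius theorem is quoted.
* **Theorem B.** A uniform variational argument replaces the case analysis. It is not needed for Theorem A.

Several ingredients have precedents. Lemma 1 is the same short computation as [L, 2.2(c), 2.3(a)]. Lemmas 2 and 3 adapt the classical proof of Perron's theorem for symmetric matrices. Positive idempotents obtained as limits of powers also occur in [KM].

Section 3 adapts the classical proof that a ground state does not change sign. It uses Moreau's projection onto a cone [Mo], in the spirit of the Beurling–Deny criterion and of [O]. It was suggested by the positivity of Joseph's Goldie rank polynomials [J], whose theory we do not use.

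## 2. Proof of Theorem A

**Lemma 1.** *Let $a\ge0$, and let $q$ be positive on $\mathbf c$. Then $aq$ is positive on every row on which $a$ is nonzero, and $qa$ is positive on every column on which $a$ is nonzero.*

*Proof.* By (F1),
$$(t_xq)_z=\sum_y q_y\,\gamma_{z^{-1},x,y}. \tag{1}$$
The numbers $\gamma_{z^{-1},x,y}$ are the coefficients of $t_z^*t_x$. By (F3), they are not all zero when $x$ and $z$ lie in the same row. This proves the first claim. Applying $*$ gives the second. ∎

**Lemma 2.** *There is an element $p=p^2=p^*$ of $A$ that is positive on $\mathbf c$.*

*Proof.* Let $\sigma=\sum_{x\in\mathbf c}t_x=\sigma^*$, and let $R$ be right multiplication by $\sigma$. By (1), the $(z,x)$ entry of $R$ is the sum of the coefficients of $t_z^*t_x$. Since $(t_z^*t_x)^*=t_x^*t_z$, the nonzero real matrix $R$ is symmetric.

Let $\lambda>0$ be the largest eigenvalue of $R^2$. Then $(R^2/\lambda)^n$ converges to a nonzero projection. Evaluating at $1$ shows that this projection is right multiplication by
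$$p=\lim_{n\to\infty}(\sigma^2/\lambda)^n .$$
Hence $0\ne p\ge0$, $p=p^2=p^*$ and $\sigma p\sigma=\lambda p$.

By Lemma 1, $\sigma p$ is positive on some column, so it is nonzero on every row. By Lemma 1 again, $\lambda p=(\sigma p)\sigma$ is positive on every row. ∎

**Lemma 3.** *For every $i$ we have $e_iAp=\mathbb C\,e_ip$.*

*Proof.* The space $e_iAp$ is spanned by elements $a$ with real coefficients. For such an $a$, let $m$ be the minimum of $a_x/p_x$ over row $i$, and put $a'=a-m\,e_ip$. Then $a'\ge0$ is supported on row $i$ and has a zero coefficient there. Since $a'=a'p$, Lemma 1 forces $a'=0$. ∎

**Proof of Theorem A.** Put $p_{ik}=e_ipe_k$. This is the component of $p$ in $A_{ik}$, so it spans a positive line $M_{ik}$, with $M_{ik}^+=\mathbb R_{>0}\,p_{ik}$. Put $M_k=\bigoplus_iM_{ik}$ and $I=\bigoplus_kM_k$.

Let $a\in A_{ij}$ with $0\neq a\ge0$. By Lemmas 3 and 1, $ap=\kappa(a)\,e_ip$ for some $\kappa(a)>0$. Multiplying on the right by $e_k$ and using $ae_l=\delta_{jl}a$, we get
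$$a\,p_{lk}=\delta_{jl}\,\kappa(a)\,p_{ik}\qquad\text{for all }k,l. \tag{2}$$

Taking $a=t_x$ in (2) gives existence in **(a)** and all of **(b)**. Taking $a=p_{ij}$ gives **(e)**. The identity $p_{ij}^*=p_{ji}$ gives **(f)**.

By (2), the $p_{ij}$ act on $M_k$ as nonzero multiples of the matrix units. So the action gives an algebra isomorphism $I\to\operatorname{End}_{\mathbb C}(M_k)$, and both $M_k$ and $I$ are simple. Since $\kappa(a)$ does not depend on $k$, the map $p_{ik}\mapsto p_{il}$ is a module isomorphism $M_k\to M_l$. This proves **(c)**.

The left ideal $I$ is stable under $*$, so it is two-sided. This proves **(d)**, and shows that $I=ApA$.

For uniqueness in **(a)**, let $N$ be another such left ideal. Choose a nonzero $a\ge0$ spanning $N\cap A_{ik}$. The product $p_{ii}a$ is nonzero by (F1) and (F3). It lies in the line $N\cap A_{ik}$, and also in the line $I\cap A_{ik}=M_{ik}$. So these lines coincide for all $i$, and $N=M_k$. ∎

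By (2), every $t_x$ acts on $M$ by a nonnegative matrix. The idempotent $p$ also shows that this property characterises $M$.

**Corollary 4.** *If $E$ is a simple $A$-module and $\operatorname{tr}(t_x,E)\in\mathbb R_{\ge0}$ for all $x\in\mathbf c$, then $E\cong M$.*

*Proof.* We have $\operatorname{tr}(p,E)\ge\sum_ip_{d_i}\dim(e_iE)>0$. So $M_kv\ne0$ for some $k\in L$ and $v\in E$. Then $a\mapsto av$ is a nonzero homomorphism between the simple modules $M_k$ and $E$. ∎

## 3. Proof of Theorem B

Give $V$ a $W$-invariant inner product, and let $C$ be the closed fundamental chamber. Every orbit meets $C$ exactly once, and the stabiliser of a point of $C$ is generated by simple reflections [H, Theorem 1.12]. Note that $b_E$ is the least degree of a nonzero $W$-equivariant polynomial map $V\to E$.

We use the Hermite expansion for the standard Gaussian measure $\mu$ on $V$. The space $L^2(\mu)$ is the orthogonal sum of the $W$-stable spaces $H_n$, where $H_n$ consists of the polynomials of degree at most $n$ that are orthogonal to all polynomials of smaller degree. Suppose that $g=\sum g_n$, with $g_n\in H_n$, is locally Lipschitz, and that $g$ and $\nabla g$ have polynomial growth. Then
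$$\int|\nabla g|^2\,d\mu=\sum_n n\,\|g_n\|^2. \tag{3}$$
Indeed, for the orthonormal Hermite polynomials $h_\alpha$, integration by parts gives $\int(\partial_rg)h_\alpha\,d\mu=\sqrt{\alpha_r+1}\int g\,h_{\alpha+\varepsilon_r}\,d\mu$, and Parseval's identity gives (3). The same holds componentwise for maps into a Euclidean space.

**Proposition 5.** *Let $U\neq0$ be a finite-dimensional real representation of $W$ with a basis, and let $K$ be the cone of vectors with nonnegative coordinates. Assume that:*

*(i) $(1+s)K\subset K$ for all $s\in S$;*

*(ii) every subrepresentation containing a nonzero vector of $K$ contains a vector whose coordinates are all positive.*

*Let $b$ be the least degree of a nonzero equivariant polynomial map $V\to U$. Let $\mathcal E$ be the space of equivariant polynomial maps of degree at most $b$. Then $\mathcal E=\mathbb Rf$ for a map $f$ with $f(C)\subset K$.*

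*Proof.* Fix a $W$-invariant inner product on $U$. The given basis need not be orthogonal.

*Step 1: $\mathcal E$ is the set of minimisers of an energy.* For equivariant $g:V\to U$ with the regularity required in (3), put
$$Q(g)=\int\bigl(|\nabla g|^2-b|g|^2\bigr)\,d\mu=\sum_n(n-b)\|g_n\|^2 .$$
Each $g_n$ is an equivariant polynomial of degree at most $n$, so $g_n=0$ for $n<b$. Hence $Q(g)\ge0$, with equality exactly when $g\in\mathcal E$.

*Step 2: positive parts of vectors.* For $v\in U$, let $v_+$ be the unique point of $K$ nearest to $v$, and put $v_-=v-v_+$. Comparing $v_+$ with the points $tv_+$ and $v_++tv'$, for $t\ge0$ and $v'\in K$, gives
$$(v_-,v_+)=0,\qquad (v_-,v')\le0\quad\text{for all }v'\in K. \tag{4}$$
Thus for all $u,v\in U$ we have $(u_+-v_+,\,u_--v_-)=-(u_+,v_-)-(v_+,u_-)\ge0$. Therefore
$$|v|^2=|v_+|^2+|v_-|^2,\qquad |u-v|^2\ge|u_+-v_+|^2+|u_--v_-|^2. \tag{5}$$

If $s\in S$ fixes $v$, then it fixes $v_\pm$. Indeed, $\frac12(1+s)$ is an orthogonal projection that fixes $v$ and, by (i), preserves $K$. So $\frac12(1+s)v_+$ is a point of $K$ at least as near to $v$ as $v_+$ is, and hence equals $v_+$.

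*Step 3: $\mathcal E$ is stable under taking positive parts.* For $f\in\mathcal E$, define
$$f_\pm(w\xi)=w\bigl(f(\xi)_\pm\bigr)\qquad(w\in W,\ \xi\in C).$$
The stabiliser of $\xi$ is generated by simple reflections. These fix $f(\xi)$, and hence fix $f(\xi)_\pm$ by Step 2. So $f_\pm$ are well defined and equivariant.

By (5), the maps $f_\pm$ are Lipschitz on bounded subsets of each closed chamber. Cutting line segments at the walls shows that they are locally Lipschitz on $V$. Again by (5), almost everywhere
$$|f|^2=|f_+|^2+|f_-|^2,\qquad|\nabla f|^2\ge|\nabla f_+|^2+|\nabla f_-|^2 .$$
So Step 1 applies to $f_\pm$, and $0=Q(f)\ge Q(f_+)+Q(f_-)$. Both terms on the right are nonnegative. Hence $Q(f_+)=0$, that is, $f_+\in\mathcal E$. In particular, $f_+$ is a polynomial.

*Step 4: every element of $\mathcal E$ has a sign.* Let $0\ne f\in\mathcal E$. If $f_+$ and $(-f)_+$ were both zero, then by (4) the set $f(C)$ would be orthogonal to $K$. This is impossible, since $K$ spans $U$. Replacing $f$ by $-f$ if necessary, assume $f_+\ne0$.

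The values of $f_+$ span a subrepresentation containing a nonzero vector of $K$. By (ii), no coordinate of $f_+$ is the zero polynomial. So $f_+(\xi)$ is an interior point of $K$ for all $\xi$ in a dense subset of $C$. An interior point of $K$ can be the nearest point to $f(\xi)$ only if it equals $f(\xi)$. By continuity, $f(C)\subset K$.

Thus every $f\in\mathcal E$ maps $C$ into $K$ or into $-K$. Consider the linear form on $\mathcal E$ that integrates the sum of the coordinates of $f$ over $C$ against $\mu$. It vanishes only at $f=0$, so $\dim\mathcal E=1$. ∎

**Proof of Theorem B.** Let $(c_x)$ be the Kazhdan–Lusztig basis of $\mathbb C[W]$, normalised so that $c_s=1+s$. Let $h_{x,y,z}\in\mathbb N$ be its structure constants, and let $\mathcal D$ be the set of distinguished involutions. By [LH, 18.9 and 20.1], in the normalisation of [L, 3.1], the formula
$$\psi(c_x)=\sum_{d\in\mathcal D,\ z\sim_Ld}h_{x,d,z}\,t_z$$
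defines an algebra isomorphism $\mathbb C[W]\to\mathbf J$. It is defined over $\mathbb Q$, and $\psi(1+s)$ has nonnegative coefficients.

Fix $k\in L$. Let $U$ be the real span of the $t_x$ with $x$ in column $k$, and let $W$ act by left multiplication through $\psi$. Condition (i) follows from (F1). Every subrepresentation is stable under left multiplication by $\sigma$, so Lemma 1 gives (ii).

Let $b$ and $f$ be as in Proposition 5. Taking real and imaginary parts, we see that every equivariant polynomial map $V\to Ae_k$ of degree at most $b$ is a complex multiple of $f$.

One such map is $\xi\mapsto f(\xi)\,p_{kk}$, and its values lie in $M_k$. It is nonzero by (F1) and (F3), because $0\ne f(\xi)\ge0$ for some $\xi\in C$. Hence $f$ itself takes values in $M_k$.

It follows that $b_M=b$, that $M$ occurs once in $S^bV\otimes\mathbb C$, and that every simple submodule $E\neq M_k$ of $Ae_k$ has $b_E>b$. The algebra $A=\bigoplus_kAe_k$ is a direct factor of $\mathbf J\cong\mathbb C[W]$, so every simple $A$-module embeds in some $Ae_k$. The theorem follows. ∎

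Theorems A and B and Corollary 4 give the characterisation announced in [L]: *an irreducible representation of $W$ is special if and only if the corresponding $\mathbf J$-module has a basis in which every $t_x$ acts by a nonnegative matrix.*

## 4. Two complements

**Integrality.** The refinement [L, 1.7], proved there using [BFO], also follows. Since $V$ and $\psi$ are defined over $\mathbb Q$, we may choose $f$ with rational coefficients. Choose a rational point $\xi\in C$ at which no coordinate of $f$ vanishes. Then $e_if(\xi)$ is a rational vector in $M_{ik}^+$. Rescale it to a vector $m_i$ whose coefficients are positive integers with greatest common divisor $1$.

For $x\in i^{-1}\cap j$, the vector $t_xm_j\in M_{ik}^+$ has integer coefficients, so it is a positive integer multiple of $m_i$. Hence every $t_x$ acts in the basis $(m_i)$ by a matrix with entries in $\mathbb N$.

**Other Coxeter groups.** Section 2 uses only (F1)–(F3) and the finiteness of $\mathbf c$. It therefore covers both extensions in [L, 5.1]: finite two-sided cells of affine Weyl groups, and arbitrary finite Coxeter groups, where the positivity of the structure constants is supplied by [EW]. Section 3 also applies unchanged to every finite Coxeter group.
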